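\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\CH}{CH}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
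\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bz}{\boldsymbol{0}}

\begin{document}
\title{Logarithmic Hilbert schemes of points via weighted blow-ups and flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arena and Song showed that the logarithmic Hilbert scheme of a smooth pointed curve in characteristic zero is an iterated weighted blow-up of the symmetric product. We extend this to simple normal crossings pairs of any dimension, and to simple degenerations, over any noetherian base. The logarithmic symmetric product is always an iterated weighted blow-up of the ordinary one, and the two Hilbert schemes are joined by an explicit chain of weighted flips. For surfaces the flips are smooth and indexed by partitions, which gives decompositions of Chow groups and derived categories. Beyond dimension one there is no morphism in either direction. For three or more points on a family of nodal curves, the blow-up description holds exactly when the curves are of compact type.
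\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a noetherian scheme, let $X\to S$ be smooth and projective, and let $D=D_1+\dots+D_\ell$ be a relative simple normal crossings (snc) divisor with each $D_r$ smooth over $S$. A point of the \emph{logarithmic Hilbert scheme} $\Hilb^n(X|D)$ is a pair $(\tilde X,Z)$ in which
\begin{enumerate}
\item $\tilde X$ is an expansion of a fibre of $X$, with a chain of $\PP^1$-bundles, called bubbles, attached along each $D_r$;
\item $Z\subset\tilde X$ has length $n$, meets every bubble, and avoids the double loci and the proper transforms $\tilde D_r$.
\end{enumerate}
Using zero-cycles in place of subschemes gives the logarithmic symmetric product $\Sym^n(X|D)$.

For a smooth curve $C$ over a field of characteristic zero, Arena and Song \cite[Theorems A and B]{AS} factor $\Hilb^n(C|D)\to\Sym^n(C)$ into $\ell n$ weighted blow-ups. Their intermediate spaces $\Hilb^n(C|D)_{\le\bi}$, for $\bz\le\bi\le\bn=(n,\dots,n)$, allow up to $i_r$ points on $\tilde D_r$. We find the form that this theorem takes in every dimension, over every noetherian base, and for nodal curves.

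By a \emph{weighted flip} we mean a diagram $M_-\leftarrow\tilde M\to M_+$ of weighted blow-ups with the same exceptional divisor. We write $1_r$ for the $r$-th standard basis vector of $\ZZ^\ell$.

\begin{mainthm}\label{thm:A}
Let $(X|D)$ be an snc pair of any relative dimension over $S$. More generally, let it be an admissible family (Definition \ref{def:adm}), for example a simple degeneration with two components.
\begin{enumerate}
\item The map $\Sym^n(X|D)\to\Sym^n(X/S)$ is a composition of $\ell n$ weighted blow-ups
\[\Sym^n(X|D)_{\le\bi-1_r}\longrightarrow\Sym^n(X|D)_{\le\bi}.\]
The $d$-th ideal of the center consists of the symmetric functions vanishing to order $d$ along the locus where $i_r$ of the ordered points lie on $\tilde D_r$.
\item The stacks $\Hilb^n(X|D)_{\le\bi}$ and $\Hilb^n(X|D)_{\le\bi-1_r}$ are joined by $\binom{i_r}{2}+1$ weighted flips, some possibly trivial. All intermediate stacks are tame and proper over $\Sym^n(X/S)$. In particular, a chain of weighted flips joins $\Hilb^n(X/S)$ to $\Hilb^n(X|D)$.
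\end{enumerate}
\end{mainthm}

The intermediate stacks and the centers in (2) are described by two numerical invariants of $Z$, computed in Proposition \ref{prop:w}. In low dimension everything is smooth and can be listed. For a partition $\lambda=(\lambda_1,\dots,\lambda_{l(\lambda)})$ with $m_d$ parts equal to $d$, put $\Sym^\lambda D=\prod_d\Sym^{m_d}(D/S)$ and
\[
a(\lambda)=(1,\dots,\lambda_1;\ 1,\dots,\lambda_2;\ \dots),\qquad
b(\lambda)=(1;\ 1,\dots,\lambda_1-1;\ 1,\dots,\lambda_2-1;\ \dots).
\]

\begin{mainthm}\label{thm:B}
Let $(X|D)$ be an snc pair of relative dimension at most two over $S$. Then all the stacks, centers and weighted blow-ups in Theorem \ref{thm:A}(2) are smooth over $S$.
\begin{enumerate}
\item If $X$ is a curve and the $D_r$ are sections, then $\Hilb^n(X|D)_{\le\bi-1_r}\to\Hilb^n(X|D)_{\le\bi}$ is a weighted blow-up with weights $(1,\dots,i_r)$.
\item If $X$ is a surface, the passage from $\bi$ to $\bi-1_r$ involves one center for each partition $\lambda$ of $i_r$. This center is a $\cP(b(\lambda))$-fibration over a smooth stack $\cF_\lambda$. It is blown up with weights $a(\lambda)$, and the exceptional divisor is blown down with weights $b(\lambda)$ to a $\cP(a(\lambda))$-fibration over $\cF_\lambda$. For $\ell=1$,
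\[\cF_\lambda=\Sym^\lambda D\times_S\Hilb^{n-|\lambda|}(X|D).\]
\end{enumerate}
\end{mainthm}

When $S$ is the spectrum of a field of characteristic zero, part (1) is the theorem of Arena and Song.

\subsection{The range of the blow-up description}
One might hope to avoid flips, or to extend the theorem of \cite{AS} unchanged to the universal curve over $\overline{\cM}_{g,m}$. Neither is possible. For a family $C\to S$ of pointed nodal curves, write $\Hilb^n_{\log}(C/S)$ for the logarithmic Hilbert scheme in which every node and marking is expanded independently.

\begin{mainthm}\label{thm:C}\leavevmode
\begin{enumerate}
\item Let $(X|D)$ be an snc pair over an algebraically closed field, with $\dim X\ge2$, $D\neq\emptyset$ and $n\ge2$. The identity of $\Hilb^n(X\setminus D)$ does not extend to a morphism between $\Hilb^n(X|D)$ and $\Hilb^n(X)$, in either direction.
\item Let $C\to S$ be a projective family of connected pointed nodal curves, with $S$ reduced and the generic fibres smooth. Let $n\ge3$ and let $s$ be a geometric point of $S$. Then $\Hilb^n_{\log}(C/S)\to\Sym^n(C/S)$ is an iterated weighted blow-up over some \'etale neighbourhood of $s$ if and only if $C_s$ is of compact type.
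\item Let $C\to S$ be the universal curve over $\overline{\cM}_{g,m}$, over $\ZZ$. \'Etale locally on $S$, there is an iterated blow-up of $\Hilb^n_{\log}(C/S)$ along smooth centers of codimension two which is an iterated weighted blow-up of $\Sym^n(C/S)$. It is joined to $\Hilb^n(C/S)$ by weighted flips.
\end{enumerate}
\end{mainthm}

\subsection{Chow groups and derived categories}
Fix an order in which to lower $\bi$ from $\bn$ to $\bz$. Let $\cF_{r,\lambda}$ be the stack $\cF_\lambda$ at the step that lowers $i_r$ from $|\lambda|$.

\begin{mainthm}\label{thm:D}
Let $(X|D)$ be a projective snc surface pair over an algebraically closed field. Let $r$ run over $1,\dots,\ell$ and $\lambda$ over the partitions with $2\le|\lambda|\le n$.
\begin{enumerate}
\item With coefficients in $\ZZ[1/n!]$,
\[\CH^\star(\Hilb^n(X|D))\cong\CH^\star(\Hilb^n(X))\oplus\bigoplus_{r,\lambda}\ \bigoplus_{j=|\lambda|-l(\lambda)+1}^{|\lambda|-1}\CH^{\star-j}(\cF_{r,\lambda}).\]
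\item In characteristic zero, $D^b(\Hilb^n(X|D))$ has a semiorthogonal decomposition into one copy of $D^b(\Hilb^n(X))$ and $|\lambda|-1$ copies of each $D^b(\cF_{r,\lambda})$.
\end{enumerate}
\end{mainthm}

\subsection{Perspectives}
The proof in \cite{AS} uses Hassett spaces and a blow-down criterion for smooth Deligne--Mumford stacks. We use neither. We show directly that the space of cycles satisfying a stability condition on the wall between $\bi$ and $\bi-1_r$ is the spectrum of an extended Rees algebra. The Hilbert scheme above it is a birational cobordism, and varying the linearization of the tautological determinant cuts it into flips. The possibility of a VGIT reading of the curve case is pointed out in the introduction of \cite{AS}.

\subsection{Related work}
Logarithmic Hilbert schemes are due to Li and Wu \cite{LW} for smooth divisors and simple degenerations, and to Maulik--Ranganathan \cite{MR} and Kennedy-Hunt \cite{KH} in greater generality. When the $D_r$ meet, they depend on polyhedral choices. We use grid expansions, as Mok \cite{Mok} does for ordered points. The spaces of ordered points are iterated blow-ups of $X^n$ by Kim--Sato \cite{KS} and Mok, and Proposition \ref{prop:sym} is a symmetrized form of their results.

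The conditions ``$\le\bi$'' are those of \cite{AS}, and Nesterov \cite{Ne} uses similar ones for Fulton--MacPherson degenerations. Labelling each double locus by the number of points beyond it is an idea of Gulbrandsen, Halle and Hulek \cite{GHH}. For degenerations of surfaces, Nagai \cite{Na} compares their space with the relative symmetric product; see also \cite[\S8]{GHHZ} for $n=2$. Ran \cite{Ran} describes the ordinary Hilbert scheme of a family of nodal curves as a blow-up of the symmetric product. Setayesh \cite{Se} computed the Betti numbers of $\Hilb^n(X|D)$ for a surface with a smooth divisor.

That a $\Gm$-wall-crossing is a blow-up followed by a blow-down is a familiar principle; see Thaddeus \cite{Th}, W\l odarczyk \cite{Wl} and Quek--Rydh \cite{QR}. We prove the version we need, for singular schemes over any base.

\subsection{Future directions}
We do not treat degenerations with triple points, and Theorem \ref{thm:D} does not determine the ring structure. It would also be good to have a global form of Theorem \ref{thm:C}(3), where monodromy permutes the nodes.

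\subsection{Notes to the reader}
Weighted blow-ups are stack-theoretic and are taken along arbitrary Rees algebras, as in \cite{QR}. Smoothness is claimed only where stated. In positive characteristic our stacks are tame but need not be Deligne--Mumford. We identify a $\Gm$-action with a grading by the rule $f(s\cdot p)=s^df(p)$ for $f$ of degree $d$.

\section{Background on logarithmic Hilbert schemes}

\subsection{Expanded degenerations}
For a closed subscheme $E\subset Y$ with ideal $\cI$, let
\[\Def(Y,E)=\Spec\cO_Y[t,\cI/t],\qquad\deg t=-1,\]
be the deformation to the normal cone. We use three local models $E\subset M$ over $S$. In the last two, $\tau$ is a local equation of an effective Cartier divisor on $S$.
\[
\begin{array}{c|l|l|l}
\text{type}&M&E&S^+\\\hline
\text{(a)}&\Spec\cO_S[y]&V(y)&\Spec\cO_S[t]\\
\text{(b)}&\Spec\cO_S[x,y]/(xy-\tau)&V(y)&\Spec\cO_S[t,\tau/t]\\
\text{(c)}&\Spec\cO_S[x,y]/(xy-\tau)&V(x,y)&\Spec\cO_S[t,\tau/t^2]
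\end{array}
\]

\begin{definition}\label{def:adm}
An \emph{admissible family} $(X|D)$ is a quasi-projective morphism $X\to S$ with closed subschemes $D_1,\dots,D_\ell$. Each $D_r$ is assigned a type and, in types (b) and (c), an effective Cartier divisor $V(\tau_r)$ on $S$. We require that, smooth-locally on $X$, there is a smooth $S$-morphism $X\to M_1\times_S\dots\times_SM_\ell$ to the product of the corresponding models, under which $E_r$ pulls back to $D_r$.
\end{definition}

An snc pair is an admissible family with all $D_r$ of type (a). A simple degeneration with two components is admissible, with one component as $D_1$, of type (b). Type (c) is needed only for Theorem \ref{thm:C}(3).

Fix $r$ and the corresponding $S^+$. The \emph{one-step expansion} along $D_r$ is
\[X^+=\Def(X,D_r)\ \cup\ \big((X\setminus D_r)\times_SS^+\big)\longrightarrow S^+,\]
glued along $(X\setminus D_r)\times\Gm$. It is open in the blow-up of $X\times_SS^+$ along $(\cI_{D_r},t)$, hence quasi-projective, and it carries a $\Gm$-action. Over $t\ne0$ it is $X\times\Gm$. Over $t=0$ the two charts are disjoint. We call the first the \emph{outer part}; it is the normal cone of $D_r$, and it is the set of points lying over $D_r$.

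Let $\tilde D_r\subset\Def(X,D_r)$ be the zero scheme of the functions of positive degree. For $r'\neq r$, let $\tilde D_{r'}$ be the pullback of $D_{r'}$.

\begin{lemma}\label{lem:onestep}
The family $(X^+|\tilde D)\to S^+$ is admissible, and in particular flat. The function $t$ is a nonzerodivisor on $S^+$.
\end{lemma}

\begin{proof}
In types (b) and (c), $S^+$ is the hypersurface $t^e\tau^+=\tau$ with $e=1$ or $2$, because this hypersurface has no $t$-torsion. So $S^+$ is flat over $S$, and $t$ and $\tau^+$ are nonzerodivisors on it.

The construction commutes with smooth base change on $X$ and with products by flat $S$-schemes, so we may assume $X=M$. Consider the model of the same type over $(S^+,\tau^+)$, with coordinates $y/t$ in type (a), $(x,y/t)$ in type (b), and $(x/t,y/t)$ in type (c). It is flat over $S^+$, so it has no $t$-torsion, and therefore it equals $\Def(M,E)$. The other chart is smooth over $S^+$ and misses $\tilde D_r$.
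\end{proof}

\subsection{Logarithmic Hilbert scheme}
Suppose that no $D_r$ has type (c). Each $D_r$ has a stack of expansions with a universal family \cite{Li,ACFW}. Let $\Exp(X|D)$ be the product of these stacks over $S$, and let $\mathscr X$ be the product of the universal families over $X$. Then $\Hilb^n(X|D)$ is the open substack of $\Hilb^n(\mathscr X/\Exp(X|D))$ where, for each $r$, the image of $Z$ in the $r$-th expansion meets every bubble, avoids the double loci, and in type (a) avoids $\tilde D_r$. For $\ell=1$ this is the space of Li and Wu. The same conditions on cycles define $\Sym^n(X|D)$.

We use the following standard facts about a flat quasi-projective morphism $Y\to W$ of noetherian schemes. The quotient $\Sym^n(Y/W)=Y^n_W/\mathfrak S_n$ commutes with base change, and there is a proper Hilbert--Chow morphism $\Hilb^n(Y/W)\to\Sym^n(Y/W)$ \cite[\S\S5.5, 6.3]{De}. The line bundle $L$ with fibres $\det H^0(\cO_Z)$ is ample relative to this morphism. Indeed, for $Y$ and $W$ affine, the Hilbert scheme is covered by the affine open sets on which sections $f_1\wedge\dots\wedge f_n$ of $L$ do not vanish \cite{GLS}.

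\section{Construction of $\Hilb^n(X|D)_{\le\bi}$}

\subsection{Intermediate stability conditions}
For $\bz\le\bi\le\bn$, expand $n-i_r$ times along each $D_r$, and name the successive parameters $t_{r,n},t_{r,n-1},\dots,t_{r,i_r+1}$. The local models show that expansions along different $D_r$ commute. We obtain an admissible family $X_{\bi}\to S_{\bi}$ with an action of a torus $T_{\bi}$, which has one factor for each parameter.

\begin{definition}
A cycle of degree $n$ on a geometric fibre of $X_{\bi}\to S_{\bi}$ is \emph{balanced} if, whenever $t_{r,j}=0$, exactly $j$ of its points lie over the outer part created at that step. Let $\Sigma_{\bi}\subset\Sym^n(X_{\bi}/S_{\bi})$ be the set of balanced cycles with at most $i_r$ points on $\tilde D_r$ for each $r$. Let $H_{\bi}\subset\Hilb^n(X_{\bi}/S_{\bi})$ be its preimage. Put
\[\Sym^n(X|D)_{\le\bi}=[\Sigma_{\bi}/T_{\bi}],\qquad\Hilb^n(X|D)_{\le\bi}=[H_{\bi}/T_{\bi}].\]
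\end{definition}

Points are always counted with multiplicity. The set $\Sigma_{\bi}$ is open, since the outer part is open and closed over $t_{r,j}=0$. For $\bi=\bn$ we get $\Sym^n(X/S)$ and $\Hilb^n(X/S)$.

\subsection{Modular interpretation}

\begin{lemma}\label{lem:modular}
If no $D_r$ has type (c), then $\Hilb^n(X|D)_{\le\bz}=\Hilb^n(X|D)$. For an snc pair, $\Hilb^n(X|D)_{\le\bi}$ parametrizes the subschemes of expansions that avoid the double loci, meet every bubble, have at most $i_r$ points on $\tilde D_r$, and have more than $i_r$ points on the last bubble along $D_r$ if there is one. The same holds for cycles.
\end{lemma}

\begin{proof}
Everything is a product over $r$, so let $\ell=1$. The family $X_i\to S_i$ is Li's standard model with the double loci corresponding to $t_n,\dots,t_{i+1}$ removed. In type (b) with $i=0$, there is one further parameter $t_0$, with $\tau=t_n\cdots t_1t_0$. Its double locus lies in $\tilde D$.

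The standard chart $[S_i/T_i]\to\Exp(X|D)$ is \'etale and induces isomorphisms on stabilizers \cite{ACFW}. A geometric point of the chart is an expansion together with a strictly decreasing labelling of its double loci, by the indices of the vanishing parameters. A subscheme is balanced when each label equals the number of points beyond that double locus. Such a labelling exists exactly under the stated conditions on bubbles, and it is then unique. So the map from $[H_i/T_i]$ to the moduli stack is \'etale, bijective on geometric points, and an isomorphism on stabilizers. It is therefore an isomorphism. The proof for cycles is identical.
\end{proof}

For a pointed curve, these are the stacks of \cite{AS}. When type (c) occurs, we define $\Hilb^n(X|D)$ and $\Sym^n(X|D)$ by taking $\bi=\bz$.

\section{The example case of two points}

Let $D$ be a smooth curve on a surface $X$, and let $n=2$. Theorem \ref{thm:B} passes from $\Hilb^2(X)$ to $\Hilb^2(X|D)$ in three steps.
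\begin{itemize}
\item The partition $(1,1)$ has $a=(1,1)$ and $b=(1)$. It gives the ordinary blow-up of $\Sym^2D\subset\Hilb^2(X)$.
\item The partition $(2)$ has $a=(1,2)$ and $b=(1,1)$. It removes the $\PP^1$-bundle of tangent directions at points of $D$. In its place it puts the $\cP(1,2)$-bundle of pairs of points on one fibre of the bubble.
\item The partition $(1)$ changes only the universal family.
\end{itemize}
The second step rules out a morphism, and the obstruction persists in general.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Choose a point $p$ lying on exactly one $D_r$, and \'etale coordinates $y,x,\dots$ at $p$ with $D_r=V(y)$. For scalars $\alpha$ and $\beta\ne0,1$, take the two $k[[s]]$-points $(y,x)=(s,0)$ and $(y,x)=(\beta s,\alpha s)$, with the other coordinates zero. Add $n-2$ fixed points of $X\setminus D$.

The limit in $\Hilb^n(X)$ contains the tangent direction $(\beta-1:\alpha)$ at $p$. The limit in $\Hilb^n(X|D)$ is found by setting $t_{r,2}=s$ and all other parameters equal to $1$. It contains the pair $\{1,\beta\}$, up to scaling, on the fibre of the bubble over $p$. So it is independent of $\alpha$ and determines $\beta^{\pm1}$.

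Varying $\alpha$ with $\beta$ fixed excludes a morphism to $\Hilb^n(X)$. Varying $\beta$ with $\alpha=0$ excludes a morphism from it.
\end{proof}

\section{Logarithmic Hilbert schemes via weighted blow-ups}

\subsection{Relevant results for weighted blow-ups}
A \emph{Rees algebra} on $M$ is a descending chain of ideals $(I_d)_{d\in\ZZ}$ such that $I_d=\cO_M$ for $d\le0$ and $\bigoplus_dI_dt^{-d}$ is a finitely generated subalgebra of $\cO_M[t^{\pm1}]$. Its \emph{weighted blow-up} is
\[\Big[\Big(\Spec\bigoplus_{d\in\ZZ}I_dt^{-d}\ \setminus\ V\big(\bigoplus_{d>0}I_dt^{-d}\big)\Big)\Big/\Gm\Big]\longrightarrow M.\]
It is proper, is an isomorphism away from the center $V(I_1)$, and has exceptional divisor $V(t)$ \cite{QR}. We call it \emph{smooth with weights} $(a_1,\dots,a_k)$ if, smooth-locally along the center, there is a smooth map $(f_1,\dots,f_k)\colon M\to\A^k_S$ such that $I_d$ is generated by the monomials in the $f_j$ of degree at least $d$, where $\deg f_j=a_j$.

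For the next lemma, let $\Sigma$ be noetherian and let $B=\Spec\bigoplus_{d\in\ZZ}R_d$ be of finite type over $\Sigma$, with $R_0=\cO_\Sigma$. Let $P\to B$ be proper and $\Gm$-equivariant, with an equivariant relatively ample line bundle $L$. For a geometric point $p\in P$, let $w_-(p)$ and $w_+(p)$ be the degrees of the fibre of $L$ at $\lim_{s\to0}s\cdot p$ and at $\lim_{s\to\infty}s\cdot p$. If the limit does not exist, put $w_-(p)=-\infty$, respectively $w_+(p)=+\infty$. For $\theta\in\mathbb Q$ let
\[P(\theta)=\{p: w_-(p)\le\theta\le w_+(p)\}.\]

\begin{lemma}\label{lem:vgit}\leavevmode
\begin{enumerate}
\item The set $P(\theta)$ is open. If $\theta\notin\ZZ$, then $[P(\theta)/\Gm]$ is proper over $\Sigma$ with finite stabilizers.
\item For $c\in\ZZ$, the stacks $[P(c-\frac12)/\Gm]$ and $[P(c+\frac12)/\Gm]$ are joined by a canonical weighted flip. Its centers are supported on $\{w_+=c\}$ and $\{w_-=c\}$ respectively.
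\item Suppose that $\Sigma$ is an $S$-scheme and $P$ is smooth over $S$. Let $F$ be a connected component of the fixed scheme of $P(c)$, whose conormal bundle has degrees $a_1,\dots,a_k>0$ and $-b_1,\dots,-b_m<0$. Over $F$, the two blow-ups are smooth with weights $(a_j)$ and $(b_j)$ respectively. Their centers are fibrations over $F$ with fibres $\cP(b_1,\dots,b_m)$ and $\cP(a_1,\dots,a_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\Sigma$ is affine. Say that a section of $L^N$ of degree $w$, with $N>0$, has \emph{slope} $w/N$. Embed $P$ in the product of a projective space and an affine space over $\Sigma$, using homogeneous sections of a power of $L$ and homogeneous functions on $B$. Reading off the limits in these coordinates shows that $[w_-(p),w_+(p)]\cap\mathbb Q$ is the set of slopes of monomials not vanishing at $p$. Every section has a power that is a polynomial in the coordinates. So this is also the set of slopes of all homogeneous sections not vanishing at $p$.

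Thus $P(\theta)$ is the union of the affine open sets $P_\sigma=\{\sigma\neq0\}$, for $\sigma$ of slope $\theta$. It is a GIT semistable locus, with quotient projective over $\Sigma$. If $\theta\notin\ZZ$, then $w_-<\theta<w_+$ on $P(\theta)$, so every point is stable. This proves (1).

(2) Let $P_\sigma=\Spec A$ with $\sigma$ of slope $c$. By the description of slopes, $V(A_{>0})=\{w_+=c\}$ and $V(A_{<0})=\{w_-=c\}$. Hence $P(c-\frac12)$ and $P(c+\frac12)$ meet this chart in the complements of $V(A_{<0})$ and $V(A_{>0})$ respectively. Put
\[I^+_d=A_{\ge d}\,A,\qquad I^-_d=A_{\le-d}\,A.\]
For $d>0$, the ideal $I_d^+$ is generated by the monomials of degree at least $d$ in the positive-degree members of a finite homogeneous generating set of $A$ over $A_0$. So $I^+_\bullet$ is a Rees algebra, and likewise $I^-_\bullet$. For all $d,e\in\ZZ$,
\[C_{d,e}:=(I_d^+)_{d-e}=\sum_{j\ge d}A_jA_{d-e-j}=(I_e^-)_{d-e}.\]
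Therefore $C=\bigoplus C_{d,e}$ is the extended Rees algebra of both $I^+_\bullet$ and $I^-_\bullet$, with $t=1\in C_{-1,-1}$ in each case.

The middle expression shows that the $C_{d,e}$ with $d>0$ generate the same ideal $\mathfrak a$ as the $C_{d,0}=A_d$ with $d>0$. Symmetrically, the $C_{d,e}$ with $e>0$ generate the same ideal $\mathfrak b$ as the $C_{0,e}=A_{-e}$ with $e>0$. So
\[[(\Spec C\setminus V(\mathfrak{ab}))/\Gm^2]\]
is both the blow-up of $[(\Spec A\setminus V(A_{<0}))/\Gm]$ along $I^+_\bullet$ and the blow-up of $[(\Spec A\setminus V(A_{>0}))/\Gm]$ along $I^-_\bullet$. The construction commutes with flat base change on $A_0$. It therefore glues, and it is equivariant for any further torus action on the data.

(3) The fixed scheme is smooth over $S$ \cite[Proposition A.8.10]{CGP}. Its ideal in $A$ is $\mathfrak m=A_{\ne0}A$. Every orbit closure in $V(A_{>0})\cup V(A_{<0})$ meets it, so we may work near one of its points. An invariant closed set disjoint from $V(\mathfrak m)$ can be removed by inverting an element of $A_0$ that equals $1$ on $V(\mathfrak m)$. We may therefore assume that $V(\mathfrak m)$ is open in $F$, and that $\mathfrak m$ is generated by elements $f_j$ and $g_j$ of degrees $a_j$ and $-b_j$ which define a smooth map to $\A_S^{k+m}$.

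Let $I'_d\subset I^+_d$ be generated by the monomials in the $f_j$ of degree at least $d$. Since $A=A_0[f,g]+\mathfrak m^N$, we have $I_d^+\subset I'_d+\mathfrak m^N$ for all $N$. By Krull's intersection theorem, the support of $I_d^+/I'_d$ misses $F$. Shrink once more so that $I_1^+=I'_1$. For every $d$, the support is then an invariant closed subset of $V(A_{>0})$ that misses $F$, so it is empty. Thus the first blow-up is smooth with weights $(a_j)$.

Finally, $A/I_1^+$ is nonpositively graded with degree zero part $\cO_F$, and its irrelevant ideal is generated by the regular sequence $g$. So it is the polynomial ring $\cO_F[g_1,\dots,g_m]$, which gives the fibration. The other side is symmetric.
\end{proof}

\subsection{Intermediate blow-ups}\label{sec:step}
Fix $\bi$ and $r$ with $i:=i_r\ge1$. Write $Y\to W$ for $X_{\bi}\to S_{\bi}$, and put $E=\tilde D_r\subset Y$, $\Sigma=\Sigma_{\bi}$ and $t=t_{r,i}$. Then $X_{\bi-1_r}\to S_{\bi-1_r}$ is the one-step expansion $Y^+\to W^+$ along $E$, and $T_{\bi-1_r}=T_{\bi}\times\Gm$. Write $\tilde E\subset Y^+$ for the new $\tilde D_r$.

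Let $B\subset\Sym^n(Y^+/W^+)$ be the open set of cycles whose image in $\Sym^n(Y/W)$ lies in $\Sigma$ and which, if $t=0$, have exactly $i$ points on the outer part. These cycles are balanced and have at most $i$ points on $\tilde E$. Moreover
\begin{equation}\label{eq:ends}
B\cap\{t\ne0\}=\Sigma\times\Gm,\qquad B\cap\{\text{fewer than $i$ points on }\tilde E\}=\Sigma_{\bi-1_r}.
\end{equation}

Let $\hat\Sigma\subset Y^n_W$ be the preimage of $\Sigma$. For $K\subset\{1,\dots,n\}$ with $|K|=i$, let $U_K\subset\hat\Sigma$ be the open set where $p_j\notin E$ for all $j\notin K$. These sets cover $\hat\Sigma$. Let $\cI_j$ be the pullback of $\cI_E$ along the $j$-th projection. The ideals $\sum_{j\in K}\cI_j$ on $U_K$ are trivial on overlaps, so they glue to an ideal $J$. Put
\[I_d=(J^d)^{\mathfrak S_n}\subset\cO_\Sigma\quad(d>0),\qquad I_d=\cO_\Sigma\quad(d\le0).\]

\begin{proposition}\label{prop:sym}
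There is a $T_{\bi-1_r}$-equivariant isomorphism $B\cong\Spec_\Sigma\bigoplus_{d\in\ZZ}I_dt^{-d}$. The functions of positive degree vanish exactly on the cycles with $i$ points on $\tilde E$.
\end{proposition}

\begin{proof}
Let $\hat B\subset(Y^+)^n_{W^+}$ be the preimage of $B$, and consider a point of $\hat B$ over $U_K$. For $j\notin K$, the point $p_j$ lies in the chart $(Y\setminus E)\times_WW^+$. For $j\in K$, it lies in the chart $\Def(Y,E)$. This is automatic if $t\neq0$, and it is exactly the condition defining $B$ if $t=0$. Hence
\[\hat B|_{U_K}=U_K\times_{Y^K_W}\Def(Y,E)^K_{W^+}.\]
This scheme is affine over $U_K$, and its algebra is generated by $t$ and the $\cI_j/t$ for $j\in K$. By Lemma \ref{lem:onestep} it is flat over $W^+$, so $t$ is a nonzerodivisor on it. Inverting $t$ gives $U_K\times\Gm$. The algebra is therefore $\cO_{U_K}[t,J/t]\subset\cO_{U_K}[t^{\pm1}]$.

Thus $\hat B=\Spec\cO_{\hat\Sigma}[t,J/t]$, and taking $\mathfrak S_n$-invariants gives the isomorphism. The algebra of invariants is of finite type by Noether's theorem, so $I_\bullet$ is a Rees algebra.

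On $\hat B|_{U_K}$, the functions of positive degree vanish exactly where $p_j\in\tilde E$ for all $j\in K$. Each homogeneous $f$ of positive degree is a root of $\prod_{g\in\mathfrak S_n}(z-gf)$, whose non-leading coefficients are invariants of positive degree. So the invariants of positive degree have the same zero set.
\end{proof}

\subsection{Intermediate flips}
Let $P\subset\Hilb^n(Y^+/W^+)$ be the preimage of $B$, with $L=\det H^0(\cO_Z)$. By Proposition \ref{prop:sym}, Lemma \ref{lem:vgit} applies to $P\to B\to\Sigma$. For a geometric point $Z\in P$ over a field $k$, let $Z'\subset Z$ be the union of the connected components lying over $E$. It is contained in $\Def(Y,E)$. We write $\cO_{Z'}$ for its ring of functions.

\begin{proposition}\label{prop:w}\leavevmode
\begin{enumerate}
\item The invariant $w_-(Z)$ is finite if and only if $t=0$. In that case $Z'$ has length $i$ and
\[w_-(Z)=\sum_{d\ge0}\dim_k\big(\cO_{Z'}/\cO_{\le d}\big),\]
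where $\cO_{\le d}$ is the span of the functions of degree at most $d$ on the normal cone of $E$.
\item The invariant $w_+(Z)$ is finite if and only if $Z$ has $i$ points on $\tilde E$. In that case $Z'$ has length $i$ and
\[w_+(Z)=\sum_{d\ge1}\dim_k\big(\cI_{\tilde E}^{\,d}\,\cO_{Z'}\big).\]
\item All finite values of $w_\pm$ lie between $0$ and $\binom i2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $P\to B$ is proper, a limit exists in $P$ if and only if it exists in $B$. The limit as $s\to0$ exists when the functions of negative degree vanish, that is, when $t=0$. The limit as $s\to\infty$ exists when the functions of positive degree vanish, that is, when $i$ points lie on $\tilde E$. In both cases $Z'$ has length $i$.

The rest of $Z$ lies in $(Y\setminus E)\times_WW^+$, and $\Gm$ acts trivially on the first factor. So it contributes $0$ to the degree of $L$ at the limit.

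As $s\to0$, the flat limit of $s\cdot Z'$ is cut out by the highest-degree forms of the equations of $Z'$. Its ring is the associated graded ring of the filtration $\cO_{\le d}$. As $s\to\infty$, the limit is cut out by the lowest-degree forms. Its ring is the associated graded ring of the filtration by the spans of the functions of degree at least $d$. For $d\ge0$ this span is $\cI_{\tilde E}^{\,d}\cO_{Z'}$, because $t$ is a scalar on $Z'$.

In each case the degree of $L$ is $\sum_d dh_d$, where $h_d$ is the dimension of the $d$-th graded piece. This gives the two formulas. The graded ring has dimension $i$ and is generated in degrees $0$ and $1$. So its nonzero pieces occupy consecutive degrees starting at $0$, and $0\le\sum_d dh_d\le0+1+\dots+(i-1)$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:sym} and \eqref{eq:ends}, the stack $[\Sigma_{\bi-1_r}/\Gm]$ is the weighted blow-up of $\Sigma_{\bi}$ along $I_\bullet$. Dividing by $T_{\bi}$ gives (1). In particular, each $\Sym^n(X|D)_{\le\bi}$ is proper over $\Sym^n(X/S)$.

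By Proposition \ref{prop:w} and \eqref{eq:ends},
\[P(-\tfrac12)=\{w_-=-\infty\}=H_{\bi}\times\Gm,\qquad P\big(\tbinom i2+\tfrac12\big)=\{w_+=+\infty\}=H_{\bi-1_r}.\]
Apply Lemma \ref{lem:vgit}(2) for $c=0,1,\dots,\binom i2$, and divide by $T_{\bi}$. We get a chain of weighted flips from $\Hilb^n(X|D)_{\le\bi}$ to $\Hilb^n(X|D)_{\le\bi-1_r}$, through the stacks $[P(c+\frac12)/T_{\bi-1_r}]$. These are proper over $\Sym^n(X|D)_{\le\bi}$ by Lemma \ref{lem:vgit}(1). Their stabilizers are finite subgroup schemes of tori, so they are tame.
\end{proof}

\begin{remark}
All centers are disjoint from $\Hilb^n((X\setminus D)/S)$. For an snc pair, this open set is dense in every stack of the chain, even when the Hilbert scheme is reducible. Indeed, $X_{\bi}\to S_{\bi}$ is smooth and $S_{\bi}$ is an affine space over $S$. In \'etale coordinates, each connected component of $Z$ can be carried to a general nearby fibre and translated off the divisor. So all the blow-ups are birational.
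\end{remark}

\subsection{Curves and surfaces}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The family $Y^+\to W^+$ is smooth of relative dimension at most two, and $W^+$ is an affine space over $S$. So $P$ is smooth over $S$ by Fogarty's theorem \cite{Fo}, and Lemma \ref{lem:vgit}(3) applies. It remains to find the fixed scheme and the degrees of its conormal bundle.

The function $t$ has degree $-1$, so it vanishes on the fixed scheme and contributes one conormal degree $-1$. Let $N$ be the normal bundle of $E$, with local fibre coordinate $u$ of degree $1$. The locus $t=0$ in $P$ is open in
\[\Hilb^i(N/W)\times_W\Hilb^{n-i}((Y\setminus E)/W),\]
and $\Gm$ acts only on the first factor.

For a curve with $E$ a section, the first factor is the space of polynomials $u^i-\sum_{e=1}^i\beta_eu^{i-e}$, with $\deg\beta_e=e$. There is a single nontrivial wall. The two sets of weights are $(1,\dots,i)$ and $(1)$, and a smooth blow-up with weights $(1)$ is an isomorphism. This proves (1).

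For a surface, a family of homogeneous subschemes of $N$ has ideal $\bigoplus_d\cO_E(-G_d)u^d$, where $G_0\ge G_1\ge\cdots$ are relative effective divisors on the curve $E\to W$ with $\sum_d\deg G_d=i$. Taking the differences $G_{d-1}-G_d$ gives
\[\Hilb^i(N/W)^{\Gm}=\coprod_{|\lambda|=i}\Sym^\lambda(E/W).\]
Let $F_\lambda$ be the corresponding part of the fixed scheme of $P$, and put $\cF_\lambda=[F_\lambda/T_{\bi}]$.

The conormal degrees are locally constant on $F_\lambda$. We may therefore compute them at a point where $Z'$ is a disjoint union of subschemes $V(x,u^{\lambda_j})$, with $x$ a local coordinate on $E$. The deformations of $V(x,u^m)$ are
\[V\Big(x-\sum_{e=0}^{m-1}\alpha_eu^e,\ \ u^m-\sum_{e=1}^m\beta_eu^{m-e}\Big),\qquad\deg\alpha_e=-e,\quad\deg\beta_e=e.\]
Together with $t$, this gives the positive degrees $a(\lambda)$ and the negative degrees $-b(\lambda)$. The wall containing $F_\lambda$ is $c=\sum_j\binom{\lambda_j}2$.

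Finally let $\ell=1$. Then $E=D\times_SW$, with $T_{\bi}$ acting only on $W$. The remaining $n-i$ points avoid $E$. Their only other constraint is that $j-i$ of them lie over the $j$-th outer part whenever $t_j=0$, for $i<j\le n$. After shifting indices by $i$, this is the definition of $H_0$ for $n-i$ points. Hence $\cF_\lambda=\Sym^\lambda D\times_S\Hilb^{n-i}(X|D)$.
\end{proof}

\section{Chow groups and derived categories}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Work at one wall $c$, and put $T=T_{\bi}$ and $G=T\times\Gm$. For a connected component $F$ of $F_\lambda\subset P(c)$, let $V^\pm\subset P(c)$ be the parts of $\{w_\pm=c\}$ lying over $F$. The closed sets $V^+\cup V^-$ for different $F$ are disjoint, so we can cross the components one at a time. It thus suffices to compare
\[\cM_-=[(U\setminus V^-)/G]\qquad\text{with}\qquad\cM_+=[(U\setminus V^+)/G],\]
where $U\subset P(c)$ is an invariant open set containing $V^+\cup V^-$. Here $\cM_+$ is on the logarithmic side. The codimensions of $V^+$ and $V^-$ are $a=|\lambda|$ and $b=|\lambda|-l(\lambda)+1\le a$.

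(1) We use equivariant Chow groups with coefficients in $\ZZ[1/n!]$, following Kirwan's method. By the proof of Lemma \ref{lem:vgit}(3), the maps $V^\pm\to F$ are Zariski-locally trivial affine space fibrations with a section. So $\CH_G(V^\pm)\cong\CH_G(F)=\CH_T(F)[h]$.

Pushing forward from $V^+$ to $U$ and restricting to $F$ is multiplication by the top Chern class of the normal bundle of $V^+$. This is a polynomial in $h$ of degree $a$. Its leading coefficient is, up to sign, the product of the entries of $a(\lambda)$, which is a unit. The same holds for $V^-$, with degree $b$.

Let $\Gamma_j\subset\CH_G(U)$ consist of the classes whose restriction to $F$ has degree less than $j$ in $h$. Division with remainder and the excision sequence give $\Gamma_a\cong\CH(\cM_+)$ and $\Gamma_b\cong\CH(\cM_-)$. Division also shows that $\Gamma_a$ is the direct sum of $\Gamma_b$ and the pushforward from $V^-$ of the polynomials of degree less than $a-b$. Hence
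\[\CH^\star(\cM_+)\cong\CH^\star(\cM_-)\oplus\bigoplus_{j=b}^{a-1}\CH^{\star-j}([F/T]).\]
Summing over all components, walls and steps gives (1).

(2) We use the following case of \cite[Theorem 3.5.2]{BFK}; see also \cite{HL}. Suppose that the characteristic is zero, that $U$ is smooth and quasi-projective, and that the two Bia\l ynicki-Birula sets $V^\pm$ of the fixed component $F$ are closed. If the sum $\mu$ of the conormal degrees of $F$ is nonnegative, then $D^b(\cM_+)$ has a semiorthogonal decomposition into $D^b(\cM_-)$ and $\mu$ copies of $D^b([F/T])$. In our case
\[\mu=\sum_j\binom{\lambda_j+1}2-\sum_j\binom{\lambda_j}2-1=|\lambda|-1\ge0.\qedhere\]
\end{proof}

\begin{remark}
The proof is unchanged after multiplying everything by a smooth projective variety. For smooth $D$, both decompositions can therefore be iterated until every piece is a product of some $\Hilb^m(X)$ with symmetric powers of $D$.
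\end{remark}

\section{Nodal curves}

Let $C\to S$ be a family of pointed nodal curves. The stack $\Hilb^n_{\log}(C/S)$ parametrizes curves obtained by inserting chains of rational curves at the nodes and markings, together with a divisor of degree $n$ that avoids the special points and meets every bubble. \'Etale locally on $S$, the underlying stack of expansions is the product of Li's stacks for the individual nodes and markings.

\subsection{Compact type and non-separating nodes}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Suppose that $C_s$ is of compact type. After \'etale localization, the nodes have equations $xy=\tau_r$, and each separates the curve over $V(\tau_r)$ into two sides. Each $\tau_r$ is a nonzerodivisor, since $S$ is reduced and the generic fibres are smooth. Choose one side of each node as a subscheme of type (b), and take the markings as subschemes of type (a). This is an admissible family, and $\Hilb^n_{\log}(C/S)=\Hilb^n(C|D)$. For $\bi=\bz$ the points lie on the smooth locus of the expansion, so $\Hilb^n(C|D)=\Sym^n(C|D)$. Now apply Theorem \ref{thm:A}(1).

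Conversely, a weighted blow-up $M'\to M$ comes with a representable map $M'\to M\times B\Gm$. So on an iterated weighted blow-up of a scheme, every stabilizer acts faithfully on the fibre of some direct sum of line bundles. Suppose that $C_s$ has a non-separating node $\nu$. We find a copy of $\mu_3$ that acts trivially on every line bundle on $\mathcal H=\Hilb^n_{\log}(C_s)$.

Let $\cR_m$ be the stack of chains of rational curves with two poles and a divisor of degree $m$ that avoids the special points and meets every component. By Blume's main theorem \cite{Bl}, $\cR_2=\cP(1,2)$ and
\[\cR_3=\big[\{(a_1,b_1,a_2,b_2):(a_j,b_j)\ne(0,0)\text{ for }j=1,2\}/\Gm^2\big],\]
where $\deg a_j=e_j$, $\deg b_1=2e_1-e_2$ and $\deg b_2=2e_2-e_1$. The divisors $V(b_1)$ and $V(b_2)$ are the two copies of $\cR_2$ obtained by attaching a one-pointed component at either end. The Picard group of $\cR_3$ is $\ZZ e_1\oplus\ZZ e_2$. The class $\theta_1e_1+\theta_2e_2$ restricts to $\cO(\theta_2)$ on $V(b_1)$ and to $\cO(\theta_1)$ on $V(b_2)$.

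Fix $n-3$ non-special points of $C_s$. Inserting a chain at $\nu$ gives a map $f\colon\cR_3\to\mathcal H$, which is injective on stabilizers. Let $C'$ be the normalization of $C_s$ at $\nu$, with the two preimages $q_1,q_2$ of $\nu$ as additional markings. Knudsen's stabilization identifies $C'$ with $\Hilb^1_{\log}(C')$. Gluing a chain between $\tilde q_1$ and $\tilde q_2$ then gives a map
\[g\colon C'\times\cR_2\longrightarrow\mathcal H.\]
Its restrictions over $q_1$ and $q_2$ are the restrictions of $f$ to the two divisors $V(b_j)$.

Let $L$ be a line bundle on $\mathcal H$. Since $C'$ is connected, $g^*L$ has the same degree on $\cR_2$ over $q_1$ and over $q_2$. So $f^*L$ is a multiple of $e_1+e_2=\deg(b_1b_2)$, and it is trivial where $b_1b_2\ne0$. This open set contains the point $a_1=a_2=0$, whose stabilizer is $\mu_3$. Hence this $\mu_3$ acts trivially on $L$, as claimed.
\end{proof}

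\subsection{The universal curve}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
\'Etale locally, we may assume that the nodes have equations $xy=\tau_r$, with the $\tau_r$ part of a coordinate system on $S$ over $\ZZ$. Take the nodes as subschemes of type (c) and the markings as subschemes of type (a). The nodes of each $C_{\bi}\to S_{\bi}$ are the $\tilde D_r$ of type (c), and their smoothing parameters are again part of a coordinate system.

For $\bi$ with zero entries at the markings, put
\[\cM_{\bi}=\big[\Hilb^n_{\log}(C_{\bi}/S_{\bi})|_{\Sigma_{\bi}}\big/T_{\bi}\big],\]
where $\Hilb_{\log}$ is now formed with respect to the nodes alone. If $i_r=n$ at every node, Lemma \ref{lem:modular} applied to the markings gives $\cM_{\bi}=\Hilb^n_{\log}(C/S)$. For $\bi=\bz$ no point lies over a node, so $\cM_{\bz}=\Hilb^n(C|D)=\Sym^n(C|D)$. By Theorem \ref{thm:A}, it remains to show that $\cM_{\bi-1_r}$ is the blow-up of $\cM_{\bi}$ along a smooth center of codimension two.

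In the notation of \S\ref{sec:step}, put
\[\cN=\Hilb^n_{\log}(Y/W)|_\Sigma,\qquad\cQ=\Hilb^n_{\log}(Y^+/W^+)|_B.\]
Let $\cZ\subset\cN$ be the reduced locus where $i$ points lie over the node $E$. We claim that $\cZ$ is smooth of codimension two, that $\cQ\cong\Def(\cN,\cZ)$, and that the functions of positive degree vanish exactly where $i$ points lie over $\tilde E$. By \eqref{eq:ends}, this claim finishes the proof.

Both $\cQ$ and $\Def(\cN,\cZ)$ contain $\cN\times\Gm$ as a dense open substack. The local description below, applied at each node, shows that they are smooth over $\ZZ$. Together with Theorem \ref{thm:A}, it shows that they have finite diagonal. An isomorphism between two maps from a normal stack to a stack with finite diagonal extends uniquely from a dense open substack. So local isomorphisms extending the identity of $\cN\times\Gm$ glue and are equivariant, and we may work \'etale locally on $\Sigma$.

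Away from the cycles with $i$ points at $E$ there is nothing to prove. Near such a cycle, $\Sigma$ is \'etale locally the product over $W$ of $\Sym^i(\{xy=\tau\}/W)$ and a factor for the other $n-i$ points. As nodes are expanded independently, $\cN$ and $\cQ$ split off the same flat factor. So we may assume that $n=i$ and $Y=\{xy=\tau\}$.

Apply Lemma \ref{lem:modular} to the subscheme $V(y)$, of type (b). It gives $\cN=[H/\Gm^i]$, where $H$ parametrizes balanced divisors over the base $\{t_0t_1\cdots t_i=\tau\}$. These divisors lie in the union of $i$ charts with invertible coordinates $\xi_1,\dots,\xi_i$, where
\[y=t_i\cdots t_j\,\xi_j,\qquad x=t_{j-1}\cdots t_0\,\xi_j^{-1},\qquad\xi_{j+1}=t_j\xi_j.\]
Neither the gluing of these charts nor the balancing condition on them involves $t_0$ or $t_i$. Hence there is a smooth scheme $H'$ over $\A^{i-1}=\Spec\ZZ[t_1,\dots,t_{i-1}]$ with
\[H=H'\times_{\A^{i-1}}\{t_0t_1\cdots t_i=\tau\}.\]
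All $i$ points lie over the node exactly when $t_0=t_i=0$. So $\cZ=V(t_0,t_i)$ is smooth of codimension two.

The same description applies to $\Def(Y,E)=\{(x/t)(y/t)=\tau^+\}$, where $\tau=t^2\tau^+$. It presents $\cQ$ as the quotient by $\Gm^i$ of
\[H'\times_{\A^{i-1}}\{t^2\,t_0^+t_1\cdots t_{i-1}t_i^+=\tau\}.\]
The substitutions $t_0=t\,t_0^+$ and $t_i=t\,t_i^+$ identify this scheme with $\Def(H,V(t_0,t_i))$. All $i$ points lie over $\tilde E$ exactly when $t_0^+=t_i^+=0$. This proves the claim.
\end{proof}

\begin{thebibliography}{GHHZ}

\bibitem[ACFW]{ACFW} D.~Abramovich, C.~Cadman, B.~Fantechi and J.~Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra 41 (2013).

\bibitem[AS]{AS} V.~Arena and T.~D.~Song, with an appendix by D.~Ranganathan, \emph{Logarithmic Hilbert schemes of curves as weighted blow-ups and their integral Chow rings}, arXiv:2605.17922.

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).

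\bibitem[Bl]{Bl} M.~Blume, \emph{Toric orbifolds associated with Cartan matrices}, Ann. Inst. Fourier 65 (2015); arXiv:1110.2761.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[De]{De} P.~Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII.

\bibitem[Fo]{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem[GHH]{GHH} M.~G.~Gulbrandsen, L.~H.~Halle and K.~Hulek, \emph{A GIT construction of degenerations of Hilbert schemes of points}, Doc. Math. 24 (2019).

\bibitem[GHHZ]{GHHZ} M.~G.~Gulbrandsen, L.~H.~Halle, K.~Hulek and Z.~Zhang, \emph{The geometry of degenerations of Hilbert schemes of points}, arXiv:1802.00622.

\bibitem[GLS]{GLS} T.~S.~Gustavsen, D.~Laksov and R.~M.~Skjelnes, \emph{An elementary, explicit, proof of the existence of Hilbert schemes of points}, J. Pure Appl. Algebra 210 (2007).

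\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[KH]{KH} P.~Kennedy-Hunt, \emph{The logarithmic Quot space: foundations and tropicalisation}, arXiv:2308.14470.

\bibitem[KS]{KS} B.~Kim and F.~Sato, \emph{A generalization of Fulton--MacPherson configuration spaces}, Selecta Math. 15 (2009).

\bibitem[Li]{Li} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001).

\bibitem[LW]{LW} J.~Li and B.~Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015).

\bibitem[MR]{MR} D.~Maulik and D.~Ranganathan, \emph{Logarithmic Donaldson--Thomas theory}, Forum Math. Pi 12 (2024).

\bibitem[Mok]{Mok} S.~C.~Mok, \emph{Logarithmic Fulton--MacPherson configuration spaces}, arXiv:2503.17563.

\bibitem[Na]{Na} Y.~Nagai, \emph{Gulbrandsen--Halle--Hulek degeneration and Hilbert--Chow morphism}, arXiv:1709.01240.

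\bibitem[Ne]{Ne} D.~Nesterov, \emph{Hilbert schemes of points and Fulton--MacPherson compactifications}, arXiv:2501.08269.

\bibitem[QR]{QR} M.~H.~Quek and D.~Rydh, \emph{Weighted blow-ups}, preprint.

\bibitem[Ran]{Ran} Z.~Ran, \emph{Structure of the cycle map for Hilbert schemes of families of nodal curves}, arXiv:0903.3693.

\bibitem[Se]{Se} I.~Setayesh, \emph{Relative Hilbert scheme of points}, arXiv:1006.0011.

\bibitem[Th]{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

\bibitem[W\l]{Wl} J.~W\l odarczyk, \emph{Birational cobordisms and factorization of birational maps}, J. Algebraic Geom. 9 (2000).

\end{thebibliography}

\end{document}
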